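\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Spin Order Requires Atomic Condensation:\\ Exact Constraints on the Phase Diagrams of Spin-1 Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove correlation inequalities for spin-1 lattice bosons whose antiferromagnetic coupling is at least as large as their spin-independent repulsion, $c_2\ge c_0>0$. They hold on any lattice, at all temperatures, chemical potentials and hopping strengths. Nematic, magnetic and quintet-pair correlations are bounded above by a power of the one-body density matrix, and the singlet-pair correlation is bounded below by its square. The normal nematic, nematic Mott and nematic pair-condensate phases are therefore all absent. At zero temperature the spin gap is at least half the atomic gap. The threshold $c_2=c_0$ is optimal when a quadratic Zeeman term is allowed.
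\end{abstract}

\maketitle

A polar condensate of spin-1 atoms breaks spin-rotation and particle-number symmetry together \cite{ho}. Symmetry allows this order to melt in stages, leaving a condensate of singlet pairs, a nematic without superfluidity, or a pair condensate that is also nematic \cite{demler,moore,powell}. Yang \cite{yang} used effective field theory to arrange such phases in the plane of temperature and magnetic coupling $c_2$. In his three-dimensional (3D) diagram the nematic condensate (NMC) melts through a normal nematic for $c_2<c_2'$, and through a singlet pair condensate (PC) for $c_2>c_2'$. The crossing point $c_2'$ is left undetermined. Natu and Mueller \cite{natu} found instead, in a random phase approximation, that a nematic instability is always accompanied by atomic or pair condensation. Their transitions lie in the critical region, where that approximation is not controlled. On lattices, nematic insulators have been found at small $c_2/c_0$ \cite{imambekov,qmc}, and a PC at $c_2=2c_0$ \cite{li}. Exact results concern the total spin and the populations of ground states \cite{katsura,tasaki}, while recent proofs of condensation treat spinless gases \cite{openai}. We know of no exact result that decides which of the partially ordered phases can occur.

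Here we show, without approximation, that for $c_2\ge c_0$ none of those with spin order occurs. Nematic order requires condensation of \emph{single atoms}, and pair condensation cannot take its place. The proof has two ingredients. First, the $m=+1$ and $m=-1$ atoms are identical, independent copies of one system in a random environment. This is a bosonic form of Lieb's spin-reflection positivity \cite{lieb}, and, as in Weingarten's mass inequalities \cite{weingarten}, it makes the pair channel dominant. Second, each copy is a limit of dimer models. This gives the bound by a one-body correlation, which positivity alone does not provide.

We use the lattice regularization of the gas,
\begin{align}
H&=-\sum_{x,y,m}t_{xy}b^\dagger_{mx}b_{my}+\sum_x\big(V_x-\mu_xn_x+q\,n_{0x}\big),\nonumber\\
V&=\frac{c_0}{2}n(n-1)+\frac{c_2}{2}\big({\bf F}^2-2n\big).
\label{H}
\end{align}
The sites form any finite set $\Lambda$, and $m=+,0,-$. The hopping obeys $t_{xy}=t_{yx}\ge0$, $t_{xx}=0$ and $\sum_yt_{xy}\le\bar t$. The potential $\mu_x$ and the quadratic Zeeman energy $q$ are arbitrary. We choose phases so that $b_\pm=(a_1\mp ia_2)/\sqrt2$ and $b_0=a_3$ in terms of Cartesian components. The singlet pair operator is then $A=\sum_ja_j^2=2b_+b_-+b_0^2$, and ${\bf F}^2=n(n+1)-A^\dagger A$.

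Brackets denote the grand canonical average at temperature $T=1/\beta$, with $T=0$ understood as a limit. For $x\neq y$ define the atomic, nematic, magnetic, quintet-pair and singlet-pair correlations
\begin{align}
\gamma&=\av{b^\dagger_{+x}b_{+y}}, & Q&=\av{b^\dagger_{+x}b_{-x}\,b^\dagger_{-y}b_{+y}},\nonumber\\
M&=\av{F^z_xF^z_y}, & D&=\av{b^{\dagger2}_{+x}b^2_{+y}},\nonumber\\
S&=\av{A^\dagger_xA_y}.
\end{align}
All are real and symmetric in $x$ and $y$. At $q=0$, rotation invariance relates each to every other component of its multiplet. Thus $Q$, $M$ and $D$ cover all on-site bilinears that carry spin. Let $\rho_k=\max_x\av{n_x^k}$.

\medskip
\noindent{\bf Theorem.} \emph{If $c_2\ge c_0>0$, then for every $k\ge3$}
\begin{gather}
0\le Q\le\big(2^{k/2}\rho_k\,\gamma^{k-2}\big)^{1/(k-1)},\label{main}\\
|M|\le2Q,\qquad 0\le D\le\big(2\rho_4\gamma^2\big)^{1/3},\label{MD}\\
S\ge4\max(\gamma^2,Q).\label{S}
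\end{gather}
\emph{Each $\rho_k$ is bounded in terms of $k,c_0,c_2,\bar t,q$ and upper bounds on $\mu_x$ and $T$, independently of $\Lambda$.}
\medskip

In particular, $Q\le C_\epsilon\gamma^{1-\epsilon}$ for every $\epsilon>0$, uniformly in distance and volume.

To read off the phases, take $q=0$ and a sequence of growing periodic lattices. Let a bar denote $\limsup|\Lambda|^{-2}\sum_{x\ne y}|\cdot|$, which detects long-range order at any wave vector. Then $n_c=\bar\gamma$ is the condensate density per spin component. Taking $k=4$ and applying Jensen's inequality gives
\begin{equation}
\tfrac12\bar M,\ \bar Q,\ \bar D\le(4\rho_4n_c^2)^{1/3},\qquad \bar S\ge4n_c^2 .
\label{orders}
\end{equation}
Only three patterns of these orders are therefore possible.

(i) No order: $n_c=\bar S=\bar Q=\bar M=\bar D=0$.

(ii) The singlet PC: $\bar S>0$ and $n_c=\bar Q=\bar M=\bar D=0$.

(iii) The atomic condensate: $n_c>0$ and $\bar S>0$. It breaks spin rotation, because $b_m$ is a vector.

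The range $c_2\ge c_0$ contains the strong-pairing limit $c_2\to\infty$. On the cubic lattice with hopping $t$, two atoms bind into a singlet when $2c_2-c_0>7.91\,t$. For $c_0\le7.9\,t$ the theorem thus covers the singlet resonance and its whole molecular side.

{\em Reduction to Two Identical Copies} -- Put $g=c_0+c_2$. Expanding $A^\dagger A$ gives
\begin{align}
V={}&\sum_{m=\pm}\Big[\frac g2n_m(n_m-1)+g\,n_0n_m\Big]+\frac{c_0}{2}n_0(n_0-1)\nonumber\\
&-(c_2-c_0)\,n_+n_--c_2\big(b_+^\dagger b_-^\dagger b_0^2+{\rm h.c.}\big).
\label{V}
\end{align}
Write $H=H'-R$, where $-R$ consists of the second line of (\ref{V}), summed over sites, and the hopping of the $m=0$ atoms. The operator $H'$ conserves every $n_{0x}$. For fixed values $n_{0x}=\nu_x$ it is a constant plus $h_\nu\otimes1+1\otimes h_\nu$, where the factors refer to $m=\pm$ and
\begin{equation}
h_\nu=-\sum_{x,y}t_{xy}b_x^\dagger b_y+\sum_x\Big[\frac g2n_x(n_x-1)+(g\nu_x-\mu_x)n_x\Big]
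\label{h}
\end{equation}
is a spinless Hamiltonian.

Each term of $R$ is a nonnegative constant times $B\otimes B\otimes B_0$. The \emph{same} operator $B\in\{1,n_x,b_x,b_x^\dagger\}$ acts on both copies, and $B_0$ has nonnegative matrix elements in the occupation basis of $m=0$. This is the only place where $c_2\ge c_0$ is used.

Expand $e^{-\beta H}$ in its Dyson series in $R$, and insert the $m=0$ occupation basis between vertices. Let $\eta$ list the times, sites and types of the vertices, together with the intermediate values of $\nu$. For monomials $O$ and $O'$ acting on $m=+$ and $m=-$, we obtain
\begin{equation}
Z\av{O_+O'_-}=\int dw(\eta)\,[O]_\eta[O']_\eta ,
\label{copies}
\end{equation}
where $Z$ is the partition function, $dw\ge0$, and
\begin{equation}
[O]_\eta={\rm Tr}\big(O\,e^{-s_0h_{\nu_0}}B_1e^{-s_1h_{\nu_1}}\cdots B_re^{-s_rh_{\nu_r}}\big).
\label{trace}
\end{equation}
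Here $\sum_js_j=\beta$, and the trace is over the spinless Fock space. The same formula holds with operators inserted at different imaginary times.

The series converges at fixed atom number, where $H$ is a finite matrix. The sum over atom number converges because
\begin{equation}
V\ge\tfrac12c_0n(n-1)-c_2n .
\label{stab}
\end{equation}
Every factor in (\ref{trace}) has nonnegative matrix elements in the occupation basis, so all rearrangements are justified. The same positivity holds for $e^{-\beta H}$.

{\em Each Copy as a Dimer Model} -- The product in (\ref{trace}) is in general not Hermitian, so the Schwarz inequality cannot be used to bound $[b_x^\dagger b_y]_\eta$ by densities. The following lemma replaces it. We drop the subscript $\eta$.

\medskip
\noindent{\bf Lemma.} \emph{Let $c_1^\dagger,c_2^\dagger$ be creation operators and $d_1,d_2$ annihilation operators at any sites and times, normal ordered at equal times. Each of the three numbers}
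\begin{gather*}
X=[1]\,[c_1^\dagger c_2^\dagger d_1d_2],\\
Y=[c_1^\dagger d_1]\,[c_2^\dagger d_2],\qquad Y'=[c_1^\dagger d_2]\,[c_2^\dagger d_1]
\end{gather*}
\emph{is at most the sum of the other two.}
\medskip

We prove it by splitting each site into many hard-core channels, in the spirit of Ref.~\cite{sg}, and then superposing two dimer coverings \cite{hl,kuo}. A dimer representation of hard-core bosons in equilibrium was recently given in Ref.~\cite{heeney}.

\emph{Step 1: discretization.} For a large integer $K$, put $\varepsilon=1/(gK)$ and
\begin{equation}
L=\prod_x\prod_{j=0}^{n_x-1}\Big(1-\frac jK\Big).
\end{equation}
Let $U=\frac g2\sum_xn_x(n_x-1)$. Then $0\le L\le e^{-\varepsilon U}$, and $L=1-\varepsilon U+O(\varepsilon^2)$ at fixed atom number. Replace each $e^{-sh_\nu}$ by $(Le^{-\varepsilon(h_\nu-U)})^{\lfloor s/\varepsilon\rfloor}$, and add factors $L$ to separate the inserted operators.

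As $K\to\infty$ this converges at fixed atom number $N$, by the Lie product formula. Since $L\le e^{-\varepsilon U}$, the $N$-atom contribution is at most $Ce^{-cN^2}$ for large $K$, with constants independent of $K$. So the traces converge, and it suffices to treat finite $K$. Each trace is now a cyclic product of factors $LO_j$, where $O_j$ is a free propagator or a normal-ordered monomial. We use the same sequence of factors in all six traces, omitting from the monomials whichever of $c_i^\dagger,d_i$ are absent.

\emph{Step 2: channels.} Represent states by polynomials, with $b_x^\dagger=\zeta_x$ and $b_x=\partial/\partial\zeta_x$. A free propagator is a substitution $\zeta_x\to\sum_y\kappa_{xy}\zeta_y$ with $\kappa_{xy}\ge0$.

Define \emph{splitting} by replacing $\zeta_x$ with $K^{-1}\sum_{i=1}^K\xi_{xi}$ and discarding all monomials that contain a square. Define \emph{merging} by setting $\xi_{xi}=\zeta_x$. Splitting followed by merging multiplies $\zeta_x^n$ by $K(K-1)\cdots(K-n+1)/K^n$, so it equals $L$. By cyclicity, the trace becomes a sum over subsets $I_1,I_2,\dots$ of the channels $(x,i)$, one subset for each time layer.

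Consider one step, consisting of merging, $O_j$ and splitting. Its amplitude from $I$ to $J$ is a permanent. For a propagator, the rows are labeled by $I$, the columns by $J$, and the entries are $\kappa_{xy}/K$. For a monomial, take $\kappa_{xy}=\delta_{xy}$ and enlarge the matrix as follows. Each $b_z^\dagger$ adds a row, with entries $1/K$ in the columns of channels at $z$. Each $b_z$ adds a column, with entries $1$ in the rows of channels at $z$. All other new entries vanish.

\emph{Step 3: dimers.} Give each channel in each layer a black vertex, for its row in the next step, and a white vertex, for its column in the previous step. Join the two by an edge of weight 1, whose use means that the channel is empty. Added rows and columns are further black and white vertices, and the matrix entries are edge weights. The trace is then the weighted sum over perfect matchings of a finite bipartite graph with nonnegative weights. The six traces differ only in which of the black vertices $c_1^\dagger,c_2^\dagger$ and white vertices $d_1,d_2$ are present.

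\emph{Step 4: superposition.} Each of $X,Y,Y'$ is a sum over pairs of matchings. In each case the two matchings cover the four special vertices once and all other vertices twice. Their union consists of doubled edges, cycles, and two paths that join the special vertices in pairs. Edges alternate between the matchings. Hence the ends of a path are covered by the same matching if they have opposite colors, and by different matchings otherwise.

A union with $\ell$ cycles therefore arises in exactly $2^\ell$ ways, all of equal weight, in each product compatible with this rule. The pairing $(c_1^\dagger d_1)(c_2^\dagger d_2)$ is compatible with $X$ and $Y$ only. The pairing $(c_1^\dagger d_2)(c_2^\dagger d_1)$ is compatible with $X$ and $Y'$ only, and $(c_1^\dagger c_2^\dagger)(d_1d_2)$ with $Y$ and $Y'$ only. If $u_1,u_2,u_3\ge0$ are the total weights of these classes, then
\begin{equation}
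X=u_1+u_2,\quad Y=u_1+u_3,\quad Y'=u_2+u_3 ,
\end{equation}
which proves the lemma.

Choosing the operators $b_x^\dagger,b_y^\dagger,b_x,b_y$, and then $b_x^\dagger,b_x^\dagger,b_y,b_y$, gives
\begin{align}
[b_x^\dagger b_y][b_y^\dagger b_x]&\le[1][n_xn_y]+[n_x][n_y],\label{a}\\
[b_x^\dagger b_y][b_y^\dagger b_x]&\ge\big|[1][n_xn_y]-[n_x][n_y]\big|,\label{b}\\
[1][b_x^{\dagger2}b_y^2]&\le2[b_x^\dagger b_y]^2.\label{c}
\end{align}

{\em Proof of the Inequalities} -- Let $\E$ denote the average in the probability measure $Z^{-1}[1]^2dw$. Put $\av{O}_\eta=[O]/[1]$, and
\begin{equation}
G=\av{b_x^\dagger b_y}_\eta,\quad G'=\av{b_y^\dagger b_x}_\eta,\quad G_2=\av{b_x^{\dagger2}b_y^2}_\eta .
\end{equation}
If $[1]=0$, the whole diagonal of the product in (\ref{trace}) vanishes, so $[n_x]=0$. By (\ref{a}) such histories do not contribute to $Q$. Equation (\ref{copies}) therefore gives
\begin{equation}
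\gamma=\E G=\E G',\qquad Q=\E(GG'),\qquad D=\E G_2 .
\label{E}
\end{equation}

Set $u=\sqrt{GG'}$, so that $Q=\E u^2$. The Schwarz inequality bounds the first moment,
\begin{equation}
\E u\le(\E G\,\E G')^{1/2}=\gamma .
\label{first}
\end{equation}
The lemma bounds the higher ones. Indeed, (\ref{a}) says that $u^2\le\av{n_xn_y}_\eta+\av{n_x}_\eta\av{n_y}_\eta$. On functions of the occupation numbers, $\av{\cdot}_\eta$ is an ordinary probability average. Convexity then gives
\begin{equation}
\E u^k\le2^{k/2-1}\E\av{n_x^k+n_y^k}_\eta\le2^{k/2}\rho_k .
\label{kth}
\end{equation}
H\"older's inequality, $(\E u^2)^{k-1}\le(\E u)^{k-2}\,\E u^k$, now yields (\ref{main}).

Since $F^z=n_+-n_-$, we have
\[
M=2\E\big(\av{n_xn_y}_\eta-\av{n_x}_\eta\av{n_y}_\eta\big),
\]
and (\ref{b}) gives $|M|\le2Q$. Next, (\ref{c}) gives $\E G_2^{1/2}\le\sqrt2\,\gamma$. With $P=b_+^2b_-^2$, Eq.~(\ref{copies}) and the Schwarz inequality give
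\[
\E G_2^2\le\av{P_x^\dagger P_y}\le\max_z\av{P_z^\dagger P_z}\le\rho_4 .
\]
Hence $D^3\le(\E G_2^{1/2})^2\,\E G_2^2\le2\rho_4\gamma^2$, which completes (\ref{MD}).

Finally, let $\Pi=\av{b^\dagger_{+x}b^\dagger_{-x}b_{+y}b_{-y}}$, which is symmetric in $x$ and $y$. By (\ref{copies}), both $\E G^2$ and $\E G'^2$ are at most $\Pi$. So (\ref{E}) gives $\gamma^2\le\Pi$ and $Q\le\Pi$. Substituting $A=2b_+b_-+b_0^2$ in $S$ produces $4\Pi$ and three nonnegative terms. This proves (\ref{S}).

It remains to bound $\rho_k$, which is finite in finite volume by (\ref{stab}). For an operator $W$, expansion in eigenstates and the inequality $v\ge1-e^{-v}$ give a weak form of the standard energy-entropy inequality,
\begin{equation}
-\av{W^\dagger[H,W]}\le T\av{WW^\dagger}.
\label{ee}
\end{equation}
Take $W=b_{mx}n^j$, with $n=n_x$ and an integer $j\ge1$, and sum over $m$. Below, $C$ depends only on $j$ and on the quantities listed in the theorem.

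The right side of (\ref{ee}) is $T\av{(n+3)(n+1)^{2j}}$. On the left, the on-site terms contribute
\[
\av{n^{2j}(2V_x-\mu_xn+qn_{0x})}\ge c_0\av{n^{2j+2}}-C\av{n^{2j+1}} .
\]
With $\mathcal J=\sum_{y,m}t_{xy}b^\dagger_{mx}b_{my}$, the hopping contributes $\av{f_1(n)\mathcal J+f_2(n)\mathcal J^\dagger}$, where
\begin{align*}
f_1(n)&=n^j\big[(n-1)^{j+1}-n^{j+1}\big],\\
f_2(n)&=n^{j+1}\big[(n+1)^j-n^j\big].
\end{align*}
Both are at most $C(n+1)^{2j}$ in modulus. For any real $f$, the Schwarz inequality gives
\[
|\av{f(n)b^\dagger_{mx}b_{my}}|^2\le\av{|f(n)|\,n}\av{|f(n+1)|\,n_y}.
\]
We apply this to the first hopping term and to the adjoint of the second. By H\"older's inequality, their sum is at most $C(1+\rho_{2j+1})$ in modulus. Maximizing over $x$, we find
\begin{equation}
c_0\rho_{2j+2}\le C(1+\rho_{2j+1})\le C\Big(1+\rho_{2j+2}^{\frac{2j+1}{2j+2}}\Big).
\end{equation}
This bounds every moment and completes the proof of the theorem.

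{\em Phases and Gaps at Zero Temperature} -- The bounds are uniform as $T\to0$. By (\ref{orders}), for $c_2\ge c_0$ there is no nematic Mott insulator and no nematic pair condensate, at any filling or in any dimension.

The spectrum is constrained as well. Let $q=0$, let the lattice be connected, and suppose that $H$ has a unique ground state $\Omega$, with $N\ge2$ atoms. It is then a singlet. Let $E(N')$ be the lowest energy with $N'$ atoms, and let $\Delta_s$ be the gap to the lowest nonsinglet state with $N$ atoms. We claim that
\begin{equation}
\Delta_s\ge\tfrac12\Delta_a,\quad \Delta_a=E(N+1)+E(N-1)-2E(N).
\label{gap}
\end{equation}

To prove this, place the operators at $x$ at imaginary time $\tau$. The lemma and Eq.~(\ref{kth}) are unchanged, but $\E G$ and $\E G'$ are now the hole and particle propagators. As $\beta\to\infty$, their product is at most $Ce^{-\tau\Delta_a}$. The inequality in (\ref{first}) and H\"older's inequality then give
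\begin{equation}
Q(\tau)\le C_k\exp\Big(-\frac{k-2}{k-1}\,\frac{\tau\Delta_a}{2}\Big).
\label{Qtau}
\end{equation}

For a lower bound we use the Perron-Frobenius argument of Ref.~\cite{katsura}. At fixed $N$ and $F^z_{\rm tot}$, the off-diagonal elements of $H$ are nonpositive, and hopping and spin mixing connect all basis states. The lowest state of each sector is therefore unique and has strictly positive amplitudes. This applies to $\Omega$. It also applies to the lowest state $\Psi$ with $F^z_{\rm tot}=-1$, whose excitation energy is $\Delta_s$.

The operator $O=b_-^\dagger b_0+b_0^\dagger b_+$ belongs to the same rank-2 multiplet as $b_-^\dagger b_+$. Its correlation function is thus a positive multiple of $Q(\tau)$. Its matrix elements are nonnegative, so $\langle\Psi|O_x|\Omega\rangle>0$ for every $x$. Hence $Q(\tau)\ge c\,e^{-\tau\Delta_s}$ at large $\tau$, with $c>0$. Comparing with (\ref{Qtau}) and letting $k\to\infty$ proves (\ref{gap}).

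Equation (\ref{gap}) contains no volume-dependent constant. The spin gap of the PC or of a singlet insulator thus cannot close while single atoms remain gapped. This supports Yang's use of an atomic vector field, rather than an independent nematic tensor, to describe the PC--NMC transition.

{\em Finite Temperature Phases in 2D} -- Here long-range order is absent, but the pointwise inequalities still apply. If $\gamma$ decays exponentially, so do $Q$, $M$ and $D$. By (\ref{main}) with $k\to\infty$, the nematic correlation length is at most the atomic one. The former is the pair size in the 2D pair superfluid \cite{moore,yang}.

With easy-plane anisotropy, $q>0$, several Kosterlitz-Thouless transitions are possible \cite{podolsky}. For $c_2\ge c_0$, no phase can combine algebraic nematic order with exponentially decaying atomic correlations. If $\gamma$, $Q$ and $S$ decay with exponents $\eta_\gamma$, $\eta_Q$ and $\eta_S$, then
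\begin{equation}
\eta_\gamma\le\eta_Q,\qquad \eta_S\le\min(2\eta_\gamma,\eta_Q).
\end{equation}

{\em Finite Temperature Phases in 3D} -- At fixed couplings and chemical potential, define each transition temperature as the supremum of the temperatures with the corresponding long-range order. Equation (\ref{orders}) gives
\begin{equation}
T_{\rm nematic},\ T_{\rm magnetic},\ T_{\rm quintet}\le T_{\rm atom}\le T_{\rm singlet}.
\end{equation}
These relations are exact, and they hold inside the critical region whatever the order of the transitions. In terms of the orders defined above, the singlet PC is the only phase that can separate the atomic condensate from the isotropic normal gas. In particular, any normal nematic region of Yang's diagram ends at $c_2'\le c_0$.

{\em Sharpness of the Threshold} -- For every $0<c_2<c_0$, Eq.~(\ref{main}) fails for a suitable $q$. Take two sites, $T=0$ and large $q>0$. For $n\ge2$ the lowest eigenvalue of $V+qn_0$ is then at least $\delta n$, for some $\delta>0$. For large $n$ this follows from (\ref{stab}). For the finitely many remaining $n$, the eigenvalue tends as $q\to\infty$ to a value of at least $(c_0-c_2)n(n-1)/2$.

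Choose $0<\mu<\delta$. At zero hopping, each site then holds one atom with $m=\pm$. To second order in the hopping $t$, the states with $F^z_{\rm tot}=\pm2$ are lowered by $4t^2/g$, and the antisymmetric state is not shifted. The symmetric state with $F^z_{\rm tot}=0$ is lowered by
\[
4t^2\av{+-|(V+qn_0)^{-1}|+-}\ge\frac{4t^2}{c_0-c_2}>\frac{4t^2}{g},
\]
so it is the ground state. As $t\to0$ we find $Q\to1/2$ and $\gamma\to0$, with all $\rho_k$ bounded.

If $0<c_2<c_0/2$, the failure occurs already at $q=0$. There (\ref{stab}) supplies $\delta=c_0/2-c_2$, and the two-site singlet is lowered most, by $4t^2/(c_0-2c_2)$. Now $Q\to1/3$ while $\gamma\to0$. These examples are the two-site forms of the counterflow and nematic Mott insulators \cite{kuklov,imambekov}.

The threshold is therefore optimal for the family (\ref{H}), and optimal within a factor of two at $q=0$. We have not proved that the allowed phases exist, or determined the order of their transitions. The ferromagnetic side is not covered, nor is the range $0<c_2<c_0$, which includes $^{23}$Na. Whether the weakly interacting gas has a normal nematic phase in that range remains open.

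\end{document}
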